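\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\ola}{\overleftarrow}

\begin{document}

\title{A short proof of a theorem on partitions\\ into cycles with many chords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-24pt}
\begin{abstract}
Chiba, Jiang and Yan proved that a graph of order $n \ge 8k^{2}c+10kc-4k+2c+1$,
in which any two non-adjacent vertices have degree sum at least $n$,
has a vertex-partition into $k$ cycles with at least $c$ chords each.
We give a short proof that quotes only Ore's theorem and works under the weaker assumption $n \ge 8k(c+2)-7$.
The idea is to cut a Hamilton cycle along parallel chords in two different ways.
A refinement shows that $n \ge 140k\sqrt{c}$ also suffices, which is best possible up to the constant.

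\medskip
\noindent
\textit{Keywords}: Chorded cycles; 2-factors; Ore condition; Hamilton cycles\\
\noindent
\textit{AMS Subject Classification}: 05C70, 05C45, 05C38
\end{abstract}

\section{Introduction}
\label{sec:intro}

All graphs are finite and simple.
We write $|G|$ for the order of a graph $G$, and $N_{G}(v)$ and $d_{G}(v)$ for the neighborhood and the degree of a vertex $v$.
The least value of $d_{G}(u)+d_{G}(v)$ over distinct non-adjacent vertices $u,v$ is denoted by $\sigma_{2}(G)$;
it is $+\infty$ if $G$ is complete.
The words ``disjoint'' and ``partition'' refer to vertex sets.

\medskip
Our starting point is the classical degree sum condition for hamiltonicity.

\begin{Thm}[Ore \cite{Ore}]
\label{thm:Ore}
Every graph $G$ of order $n \ge 3$ with $\sigma_{2}(G) \ge n$ has a Hamilton cycle.
\end{Thm}

In a large graph, the same condition allows one to prescribe the number of cycles in a partition.

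\begin{Thm}[Brandt et al.~\cite{BCFGL}]
\label{thm:BCFGL}
For $k \ge 1$, every graph $G$ of order $n \ge 4k$ with $\sigma_{2}(G) \ge n$ has a partition into $k$ cycles.
\end{Thm}

A \textit{chord} of a cycle $C$ in $G$ is an edge of $E(G) \setminus E(C)$ with both ends on $C$,
and $C$ is \textit{$c$-chorded} if it has at least $c$ chords.
Chiba, Jiang and Yan showed that the cycles in Theorem~\ref{thm:BCFGL} can be required to have many chords.

\begin{Thm}[Chiba, Jiang and Yan \cite{CJY}]
\label{thm:CJY}
For positive integers $k$ and $c$, every graph $G$ of order
$n \ge f(k,c) := 8k^{2}c+10kc-4k+2c+1$ with $\sigma_{2}(G) \ge n$
has a partition into $k$ $c$-chorded cycles.
\end{Thm}

Their proof takes $k$ disjoint $c$-chorded cycles from a packing theorem of Babu and Diwan~\cite{BD}
and optimizes them with respect to two criteria.
It then has two cases.
If many vertices are uncovered, a further chorded cycle is found by means of end blocks and a long-cycle lemma for 2-connected graphs.
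If few are uncovered, a four-step construction splits a long cycle without losing a vertex of small degree.

We give a proof that needs neither the packing theorem nor either of these cases.
It also yields an order condition that is linear in $k$.

\begin{thm}
\label{thm:main}
For positive integers $k$ and $c$, every graph $G$ of order $n \ge 8k(c+2)-7$ with $\sigma_{2}(G) \ge n$
has a partition into $k$ $c$-chorded cycles.
\end{thm}

Theorem~\ref{thm:main} contains Theorem~\ref{thm:CJY} for all positive integers $k$ and $c$, because
\[
f(k,c) - \big(8k(c+2)-7\big) = (8k^{2}+2k+2)c - 20k + 8 \ge 2(k-1)(4k-5) \ge 0.
\]
The degree condition cannot be lowered, since $K_{m,m+1}$ has no partition into cycles.

The proof runs as follows.
Draw a Hamilton cycle as a regular polygon.
At least $n/4$ edges of $G$ are then parallel,
and cutting the polygon along some of them gives $k$ disjoint $c$-chorded cycles and a leftover set.
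If these cycles cannot be extended to a partition, then some leftover vertex $z$ has few neighbors outside the leftover set.
We can therefore cut a second time, so that the new leftover set avoids both the old one and the neighbors of $z$.
A second failure gives a vertex $z'$ such that the pair $z,z'$ violates the degree condition.

Several ingredients come from earlier work.
Lemma~\ref{lem:maximal} below is a one-vertex variant of Lemmas~1 and~2 and Claim~1 of \cite{CJY},
and the exchange in its proof also appears in \cite{Chiba}; we prove it in full.
Splitting a Hamilton cycle along chords is a known way to obtain $k$ cycles (see \cite{BJPS,EGGK}),
and sorting edges by direction is a standard device for convex geometric graphs (cf.~\cite{Kupitz}).
Our contribution is to use parallel edges both as cuts and as chords, and to compare two cuts.
Further results on chorded cycles are surveyed in \cite{Gould}.

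Section~\ref{sec:lemmas} contains three short lemmas, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.
In Section~\ref{sec:remarks}, which is not needed for that proof,
we determine the best order condition up to a constant factor.

\section{Lemmas}
\label{sec:lemmas}

For a vertex set or a subgraph $X$, let $d_{X}(v)$ be the number of neighbors of $v$ in $X$.
Every path or cycle $C$ carries an orientation.
We write $v^{+}$ and $v^{-}$ for the vertices following and preceding $v$,
$C[u,v]$ for the path from $u$ to $v$ along $C$, and $\ola{C}[v,u]$ for its reverse.
A $(u,v)$-path is oriented from $u$ to $v$, and it may consist of a single vertex.

A cycle $C$ has $\frac{1}{2}\sum_{v \in V(C)} (d_{C}(v)-2)$ chords, and no term of this sum is negative.
Hence, for cycles $C$ and $D$,
\begin{equation}
\label{eq:mono}
\text{if $C$ is $c$-chorded and $V(C) \subseteq V(D)$, then $D$ is $c$-chorded.}
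\end{equation}

The first two lemmas are well known (see \cite{Bondy} for the edge bound, and \cite{Ore} for the crossing argument).

\begin{lem}
\label{lem:edges}
A graph $G$ of order $n \ge 2$ with $\sigma_{2}(G) \ge n$ has at least $n^{2}/4$ edges.
\end{lem}

\begin{proof}
Let the complement of $G$ have $m$ edges and degrees $\bar{d}(v)$.
Each of its edges $uv$ satisfies $\bar{d}(u)+\bar{d}(v) \le n-2$.
Summing over these edges and using the Cauchy--Schwarz inequality,
we get $(2m)^{2}/n \le \sum_{v}\bar{d}(v)^{2} \le m(n-2)$.
So $m \le n(n-2)/4 = \binom{n}{2} - n^{2}/4$.
\end{proof}

\begin{lem}
\label{lem:path}
Let $P$ be a $(u,v)$-path in a graph $F$.
\begin{enumerate}
\item[\textup{(i)}]
If $|P| \ge 3$ and no cycle of $F$ contains $V(P)$, then $uv \notin E(F)$ and $d_{F}(u)+d_{F}(v) < |F|$.
\item[\textup{(ii)}]
If $W$ is a union of disjoint cycles of $F-V(P)$ and $d_{W}(u)+d_{W}(v) > |W|$,
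then $P$ can be \emph{inserted} into $W$, that is, some edge $ww^{+}$ of $W$ can be replaced by a path $wPw^{+}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Clearly $u$ and $v$ are non-adjacent and have no common neighbor outside $P$.
No vertex $w$ of $P-v$ satisfies both $uw^{+} \in E(F)$ and $vw \in E(F)$,
as otherwise $P[u,w]\ola{P}[v,w^{+}]u$ is a cycle on $V(P)$.
Thus $d_{F}(u)+d_{F}(v) \le (|F|-|P|)+(|P|-1)$.

(ii) The sets $\{w \in V(W) : uw \in E(F)\}$ and $\{w \in V(W) : vw^{+} \in E(F)\}$
have sizes $d_{W}(u)$ and $d_{W}(v)$, so they intersect.
\end{proof}

Given $k$ and $c$, call a set $U \subseteq V(G)$ \textit{good} if it is the union of the vertex sets of $k$ disjoint $c$-chorded cycles.
Our aim is to show that $V(G)$ is good.

\begin{lem}
\label{lem:maximal}
Suppose that $\sigma_{2}(G) \ge |G|$, and let $U$ be a good set that is maximal under inclusion.
Then $d_{U}(z) \le k(c+1)$ for every $z \in V(G) \setminus U$.
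\end{lem}

\begin{proof}
Otherwise one of the $k$ cycles, say $C$, satisfies $d_{C}(z) \ge c+2$.
Let $W$ be the union of the other $k-1$ cycles, and let $F = G-V(W)$.
By (\ref{eq:mono}) and maximality, no cycle of $F$ contains $V(C) \cup \{z\}$, and $z$ cannot be inserted into $W$.
The latter gives $d_{W}(z) \le |W|/2$ by Lemma~\ref{lem:path}(ii).

Choose distinct neighbors $u,v$ of $z$ on $C$ such that $C[u,v]$ contains no other neighbor of $z$.
The paths $z\ola{C}[u,u^{+}]$ and $zC[v,v^{-}]$ both have vertex set $V(C) \cup \{z\}$.
So for $y \in \{u^{+},v^{-}\}$, Lemma~\ref{lem:path}(i) gives $zy \notin E(G)$ and $d_{F}(z)+d_{F}(y) < |F|$.
Since $\sigma_{2}(G) \ge |F|+|W|$, it follows that
\[
d_{W}(y) > |W| - d_{W}(z) \ge |W|/2 \qquad \text{for } y \in \{u^{+},v^{-}\}.
\]
As $zu^{+} \notin E(G)$, we have $u^{+} \ne v$.
By Lemma~\ref{lem:path}(ii), we can insert $C[u^{+},v^{-}]$ into $W$,
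and the resulting $k-1$ cycles are $c$-chorded by (\ref{eq:mono}).
The cycle $zC[v,u]z$ is disjoint from them and has $d_{C}(z)-2 \ge c$ chords at $z$.
Hence $U \cup \{z\}$ is good, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Suppose that $V(G)$ is not good.
Put $t = c+2$ and $r = 2kt-1$, so that $n/4 > r-1$.

By Theorem~\ref{thm:Ore}, $G$ has a Hamilton cycle $H = v_{1}v_{2} \dots v_{n}v_{1}$.
Draw $H$ as a regular $n$-gon, with all edges of $G$ as straight segments.
The direction of an edge $v_{i}v_{j}$ depends only on $i+j$ modulo $n$,
so by Lemma~\ref{lem:edges} some $r$ edges are parallel.
Label them $x_{1}y_{1}, \dots, x_{r}y_{r}$ so that the $2r$ distinct vertices
\[
x_{1}, x_{2}, \dots, x_{r}, y_{r}, \dots, y_{2}, y_{1}
\]
lie on $H$ in this order.

For $1 \le i < j \le r$, let $D(i,j)$ be the cycle formed by $H[x_{i},x_{j}]$, $H[y_{j},y_{i}]$ and the edges $x_{i}y_{i}$ and $x_{j}y_{j}$,
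except that we use $H[y_{1},x_{1}]$ in place of $x_{1}y_{1}$, and $H[x_{r},y_{r}]$ in place of $x_{r}y_{r}$.
Each $x_{h}y_{h}$ with $i<h<j$ is a chord of this cycle. Hence
\begin{equation}
\label{eq:piece}
\text{$D(i,j)$ is $c$-chorded whenever $j-i+1 \ge t$.}
\end{equation}
For $1 \le i \le r-1$, let $S_{i}$ be the (possibly empty) set of internal vertices of the two paths $H[x_{i},x_{i+1}]$ and $H[y_{i+1},y_{i}]$.
These sets are pairwise disjoint and contain none of the $2r$ labeled vertices.
For a set $J$ of indices, put $S_{J} = \bigcup_{j \in J}S_{j}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[very thick] (2,1) -- (0,1) arc (90:270:0.5) -- (2,0) -- cycle;
\draw[very thick] (4,1) -- (6,1) -- (6,0) -- (4,0) -- cycle;
\draw[very thick] (8,1) -- (10,1) arc (90:-90:0.5) -- (8,0) -- cycle;
\foreach \p in {0,1,5,9,10} {\draw (\p,0) -- (\p,1);}
\draw[dashed] (2,0) -- (4,0) (2,1) -- (4,1) (6,0) -- (8,0) (6,1) -- (8,1);
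\foreach \p in {0,1,2,4,5,6,8,9,10} {\fill (\p,0) circle (2pt); \fill (\p,1) circle (2pt);}
\node[above] at (0,1) {$x_{1}$};
\node[below] at (0,0) {$y_{1}$};
\node[above] at (2,1) {$x_{j_{1}}$};
\node[above] at (4,1) {$x_{j_{1}+1}$};
\node[above] at (6,1) {$x_{j_{2}}$};
\node[above] at (8,1) {$x_{j_{2}+1}$};
\node[above] at (10,1) {$x_{r}$};
\node[below] at (10,0) {$y_{r}$};
\node at (3,0.5) {$S_{j_{1}}$};
\node at (7,0.5) {$S_{j_{2}}$};
\end{tikzpicture}
\caption{Cutting $H$ into three cycles. Only the internal vertices of the dashed paths are left over.}
\label{fig:cut}
\end{figure}

\begin{claim}
\label{claim:cut}
If $I \subseteq \{1, \dots, r-1\}$ and $|I| \ge kt-1$,
then there are a set $J \subseteq I$ with $|J| = k-1$ and a vertex $z \in S_{J}$
that has at most $k(t-1)$ neighbors outside $S_{J}$.
\end{claim}

\begin{proof}
For $1 \le p \le k-1$, let $j_{p}$ be the $(pt)$-th smallest element of $I$, and let $J = \{j_{1}, \dots, j_{k-1}\}$.
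With $j_{0} = 0$ and $j_{k} = r$, we have $j_{p}-j_{p-1} \ge t$ for $1 \le p \le k$.
The $k$ cycles $D(j_{p-1}+1,j_{p})$ partition $V(G) \setminus S_{J}$ (see Figure~\ref{fig:cut}),
so this set is good by (\ref{eq:piece}).
Extend it to a maximal good set $U$.
Since $V(G)$ is not good, there is a vertex $z \notin U$.
Then $z \in S_{J}$, and Lemma~\ref{lem:maximal} gives $d_{V(G) \setminus S_{J}}(z) \le d_{U}(z) \le k(t-1)$.
\end{proof}

Apply Claim~\ref{claim:cut} to $I = \{1, \dots, r-1\}$ to obtain $J$ and $z$.
Let $I'$ consist of the indices $i \in I \setminus J$ for which $S_{i}$ contains no neighbor of $z$. Then
\[
|I'| \ge (2kt-2)-(k-1)-k(t-1) = kt-1.
\]
So we can apply Claim~\ref{claim:cut} to $I'$, obtaining $J'$ and $z'$.
By the choice of $I'$, the sets $S_{J}$ and $S_{J'}$ are disjoint, and $z$ and $z'$ are distinct and non-adjacent.
However,
\[
d_{G}(z)+d_{G}(z') \le |S_{J}|+|S_{J'}|+2k(t-1) \le n-2r+2k(t-1) < n.
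\]
This contradicts $\sigma_{2}(G) \ge n$, and Theorem~\ref{thm:main} is proved. \qed

\section{Concluding remarks}
\label{sec:remarks}

The best order condition in Theorem~\ref{thm:CJY} was left open in \cite{CJY}, where the following lower bound is given.
A cycle of order $2s$ in a bipartite graph has at most $s(s-2)$ chords.
So $K_{m,m}$ with $m = k\lceil \sqrt{c+1}+1 \rceil - 1$ satisfies the degree condition but has no $k$ disjoint $c$-chorded cycles.
Its order is at least $2k\sqrt{c}$.
Counting chords more carefully in our proof matches this up to a constant, which we have not optimized.

\begin{thm}
\label{thm:sqrt}
For positive integers $k$ and $c$, every graph $G$ of order $n \ge 140k\sqrt{c}$ with $\sigma_{2}(G) \ge n$
has a partition into $k$ $c$-chorded cycles.
\end{thm}

\begin{proof}
Put $\ell = \lceil 2\sqrt{c}\, \rceil$, $t = 2\ell+1$ and $r = 2kt-1$.
Then $t \le 7\sqrt{c}$, so $n \ge 20kt$.
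The argument of Section~\ref{sec:proof} applies with these values of $t$ and $r$ once we show that
\begin{enumerate}
\item[(a)] Lemma~\ref{lem:maximal} holds with the bound $k(t-1)$, and
\item[(b)] there are $r$ parallel edges for which (\ref{eq:piece}) holds.
\end{enumerate}

For (a), follow the proof of Lemma~\ref{lem:maximal} with $d := d_{C}(z) \ge t$, and fix $c$ chords of $C$.
The $d$ possible paths $C[u,v]$ have disjoint interiors,
so we can choose one whose interior meets at most $2c/d$ of the fixed chords.
The other fixed chords are chords of $zC[v,u]z$, and this cycle has $d-2$ further chords at $z$.
It is therefore $c$-chorded, because $d(d-2) \ge 4\ell^{2}-1 \ge 2c$.
The rest of that proof is unchanged.

For (b), partition $H$ into $q = \lceil n/\ell \rceil$ paths of order at most $\ell$, called \textit{arcs}.
Group the chords of $H$ by the unordered pair of (possibly equal) arcs containing their ends,
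and call a chord \textit{rich} if its group has at least $c$ members.
There are at most $q(q+1)/2 \le (n/\ell+2)^{2}/2$ groups, and $c \le \ell^{2}/4$.
By Lemma~\ref{lem:edges}, the number of rich chords is thus at least
\[
\frac{n^{2}}{4} - n - \frac{(n+2\ell)^{2}}{8} \ge n\Big(\frac{n}{8}-\ell-1\Big) \ge nr.
\]
Hence we can choose the parallel edges $x_{1}y_{1}, \dots, x_{r}y_{r}$ to be rich.
Let $j-i+1 \ge t$, and put $h = i+\ell$, so that $j-h \ge \ell$.
The arcs containing $x_{h}$ and $y_{h}$ lie in the interiors of $H[x_{i},x_{j}]$ and $H[y_{j},y_{i}]$, respectively.
So every member of the group of $x_{h}y_{h}$ is a chord of $D(i,j)$, and (\ref{eq:piece}) holds.
\end{proof}

Thus the best order condition is $\Theta(k\sqrt{c})$.
It is suggested in \cite{CJY} that $n \ge 2k\lceil \sqrt{c+1}+1 \rceil - 1$ might already suffice;
our argument does not decide this.

\begin{thebibliography}{99}

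\bibitem{BD}
Ch.~Sobhan Babu, A.A.~Diwan,
\textit{Disjoint cycles with chords in graphs},
J.~Graph Theory \textbf{60} (2009) 87--98.

\bibitem{Bondy}
J.A.~Bondy,
\textit{Pancyclic graphs I},
J.~Combin. Theory Ser.~B \textbf{11} (1971) 80--84.

\bibitem{BCFGL}
S.~Brandt, G.~Chen, R.~Faudree, R.J.~Gould, L.~Lesniak,
\textit{Degree conditions for 2-factors},
J.~Graph Theory \textbf{24} (1997) 165--173.

\bibitem{BJPS}
M.~Buci\'c, E.~Jahn, A.~Pokrovskiy, B.~Sudakov,
\textit{2-factors with $k$ cycles in Hamiltonian graphs},
J.~Combin. Theory Ser.~B \textbf{144} (2020) 150--166; arXiv:1905.09729.

\bibitem{Chiba}
S.~Chiba,
\textit{On degree sum conditions for 2-factors with a prescribed number of cycles},
Discrete Math. \textbf{341} (2018) 2912--2918; arXiv:1705.02819.

\bibitem{CJY}
S.~Chiba, S.~Jiang, J.~Yan,
\textit{Partitioning a graph into cycles with a specified number of chords},
J.~Graph Theory \textbf{94} (2020) 463--475; arXiv:1808.03893.

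\bibitem{EGGK}
A.~Espuny D\'iaz, A.~Gir\~ao, B.~Granet, G.~Kronenberg,
\textit{On 2-factors of Hamiltonian graphs},
arXiv:2605.11288 (2026).

\bibitem{Gould}
R.J.~Gould,
\textit{Results and problems on chorded cycles: a survey},
Graphs Combin. \textbf{38} (2022), Article 189.

\bibitem{Kupitz}
Y.S.~Kupitz,
\textit{Extremal Problems in Combinatorial Geometry},
Lecture Notes Series \textbf{53}, Aarhus University, 1979.

\bibitem{Ore}
O.~Ore,
\textit{Note on Hamilton circuits},
Amer. Math. Monthly \textbf{67} (1960) 55.

\end{thebibliography}

\end{document}
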